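# Provably efficient Hilbert space exploration for finite temperature calculations

Claude

*Autonomous unpublished manuscript*

## Abstract

**Dynamical correlations of the Lieb-Liniger gas are sums over Bethe states with known weights. At finite temperature these sums are evaluated either by scanning algorithms, which list the most important states, or by Markov chains. Neither approach comes with a bound on its running time. We construct an algorithm that draws independent eigenstates according to their weight in the dynamical structure factor or the one-body Green's function, at any fixed repulsive coupling. For a thermal representative state of $N$ particles, we prove that it reaches accuracy $\varepsilon$ in time $\exp O(\log^5(N/\varepsilon))$, however late the time at which the correlator is evaluated. We also prove that no scanning algorithm can match this. For thermal states with a slowly growing rapidity cut-off, a list that captures a fixed fraction of the $f$ sum rule must contain $\exp(N^{1-o(1)})$ states. Without a cut-off it must contain $\exp\exp\Omega(\sqrt{\log N})$ states.**

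## 1 Introduction

The Bethe Ansatz provides the eigenstates of the Lieb-Liniger gas [1], together with determinant formulas for matrix elements between them [2,3]. To obtain a correlation function, one must still sum over intermediate states. Analytic treatments exist at strong coupling and at low density [4], but in general the sum is done numerically. The ABACUS library [5,6] does this by growing a tree of eigenstates. De Klerk and Caux [7] redesigned the tree so that the number of particle-hole pairs never decreases along a branch. They found numerically that this saturates the $f$ sum rule faster at finite temperature, and they left open the case of operators that change the particle number.

Essler and de Klerk [8] then gave numerical and perturbative evidence that exponentially many states contribute at finite temperature. Senese and Essler therefore replaced enumeration by Metropolis sampling, first for the Green's function [9] and then for quenches [10]. This is the present state of the art. Its convergence and its ultraviolet cut-off are checked empirically. To our knowledge, no method has been proved to evaluate these sums in subexponential time at finite coupling.

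In this work we give a sampling algorithm with a proved quasi-polynomial running time, for both the density and the Bose field (Theorem 1). We then prove that it is asymptotically faster than every scanning algorithm, including an ideal one that lists states in exact order of weight (Theorem 2). All results are analytical.

The main step is to bound the interacting weights by a small mixture of free-fermion distributions. Free-fermion structure with a state-dependent phase shift is familiar from dual fields [11], from the large-volume analysis of form factors [12], and from effective form factors [13]. Sampling a free-fermion, or determinantal, distribution is also standard [14]. What we add is a pointwise bound at finite $N$, and a proof that few phase shifts are needed.

Sec. 2 collects the required formulas, and Sec. 3 states the guarantee. In Sec. 4 we show that almost all weight lies on states with a small backflow. Sec. 5 constructs the mixture, and Sec. 6 turns it into an algorithm. Sec. 7 compares this algorithm with existing ones, and Sec. 8 concludes.

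## 2 The Lieb-Liniger model

We consider $H=-\sum_j\partial_j^2+2c\sum_{i<j}\delta(x_i-x_j)$ with $0<c<\infty$ on a ring of length $L$. We choose units with $c=1$ and assume $L\ge2$. Throughout, $C$ denotes computable positive constants that depend only on upper and lower bounds for $n=N/L$. Their values may change from line to line.

For real rapidities $\mu=(\mu_1,\dots,\mu_M)$ with $M\le N$, define

$$\varphi_\mu(x)=\frac{Lx}2+\sum_l\arctan(x-\mu_l)-\frac{\pi(M-1)}2,\qquad \frac L2\le\varphi_\mu'\le\frac L2+N. \tag{1}$$

The Bethe equations are $\varphi_\mu(\mu_l)=\pi J_l$. Each set $J=J(\mu)$ of $M$ distinct integers gives one eigenstate, with energy $E_\mu=\sum\mu_l^2$ and momentum $P_\mu=\sum\mu_l$. The normalised states $|\mu\rangle$ form an orthonormal basis [15,16].

We call the solutions $x_m^\mu$ of $\varphi_\mu(x)=\pi m$, $m\in\mathbb Z$, the *sites* of $\mu$. A site is occupied if $m\in J(\mu)$ and vacant otherwise. By (1), neighbouring sites are between $1/(CL)$ and $2\pi/L$ apart.

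Fix an $N$-particle reference eigenstate $\lambda$, and let $R=\max(1,\max_j|\lambda_j|)$. We treat two operators $\mathcal O$:

- the density $\rho_k=\sum_je^{ikx_j}$, with $k\in\frac{2\pi}L\mathbb Z$ and $0<|k|\le N$, for which we set $\sigma=0$;
- the field $\Psi(0)$, for which we set $\sigma=1$.

Intermediate states have $M=N-\sigma$ particles, and for the density they have momentum $P_\lambda+k$. Put

$$w(\mu)=|\langle\mu|\mathcal O|\lambda\rangle|^2,\qquad Z=\sum_\mu w(\mu),\qquad p(\mu)=w(\mu)/Z .$$

The structure factor is $S(k,t)=L^{-1}\sum_\mu w(\mu)e^{-i(E_\mu-E_\lambda)t}$. The Green's function is $\sum_\mu w(\mu)e^{i(P_\mu-P_\lambda)x-i(E_\mu-E_\lambda)t}$.

**Sum rules.** For the field we have $Z=n$. Averaging the energy of $\Psi(x)|\lambda\rangle$ over $x$ gives $\sum_\mu p(\mu)E_\mu\le E_\lambda\le NR^2$.

For the density, $[H,\rho_k]=\sum_je^{ikx_j}(k^2-2ik\partial_j)$, so

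$$\sum_\mu w(\mu)(E_\mu-E_\lambda)^2=\big\|[H,\rho_k]|\lambda\rangle\big\|^2\le N^2k^2(|k|+2R)^2. \tag{2}$$

The $f$ sum rule reads $\langle[\rho_{-k},[H,\rho_k]]\rangle=2Nk^2$. Together with (2) and Cauchy-Schwarz it gives $Z\ge k^2/(|k|+2R)^2$. Trivially $Z\le N^2$.

**The monodromy matrix.** We use the following standard facts [2,17] about its entries $\mathsf A,\mathsf B,\mathsf C,\mathsf D$, which are bounded at fixed particle number. First,

$$\mathsf A(u)=e^{-iLu/2}\sum_{m\ge0}\ \int\limits_{0<z_1<x_1<\dots<z_m<x_m<L}\!\!\!\!\!e^{iu\sum_j(x_j-z_j)}\prod_j\Psi^\dagger(x_j)\prod_j\Psi(z_j). \tag{3}$$

The series for $\mathsf C(u)$ has the extra factor $i\int_{x_m}^Ldz\,e^{iu(L-z)}\Psi(z)$, with $x_0=0$. The other entries are $\mathsf D(u)=\mathsf A(\bar u)^\dagger$ and $\mathsf B(u)=\mathsf C(\bar u)^\dagger$. The exchange relations include

$$\mathsf A(u+i)\mathsf C(u)=\mathsf C(u+i)\mathsf A(u). \tag{4}$$

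The quantum determinant equals $e^{-L/2}$. On the line $\operatorname{Im}u=\frac12$ we have $u-i=\bar u$, so three of its usual forms become

$$\mathsf A\mathsf A^\dagger-\mathsf C\mathsf C^\dagger=\mathsf A^\dagger\mathsf A-\mathsf B^\dagger\mathsf B=\mathsf D^\dagger\mathsf D-\mathsf C^\dagger\mathsf C=e^{-L/2}. \tag{5}$$

The transfer matrix $\tau=\mathsf A+\mathsf D$ acts on $|\mu\rangle\propto\prod_l\mathsf B(\mu_l)|0\rangle$ with eigenvalue

$$\tau_\mu(u)=\frac{e_\mu^+(u)+e_\mu^-(u)}{\prod_l(u-\mu_l)},\qquad e^\pm_\mu(u)=e^{\mp iLu/2}\prod_l(u-\mu_l\pm i). \tag{6}$$

**Matrix elements.** Let $\Delta$ denote the Vandermonde product. Slavnov's formula [3] states that, up to a phase independent of the arbitrary numbers $v_1,\dots,v_N$,

$$\langle0|\prod_j\mathsf C(\lambda_j)\prod_l\mathsf B(v_l)|0\rangle=\frac{\det\Omega_j(v_l)}{\Delta(\lambda)\Delta(v)},\qquad \Omega_j(v)=\frac i{v-\lambda_j}\Big[\frac{e_\lambda^+(v)}{v-\lambda_j+i}-\frac{e_\lambda^-(v)}{v-\lambda_j-i}\Big]. \tag{7}$$

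For real $x$ we have $e_\lambda^+=i|e^+_\lambda|e^{-i\varphi_\lambda}$. Hence $\Omega_j=2|e_\lambda^+|\psi_j$, where

$$\psi_j(x)=\frac1{1+(x-\lambda_j)^2}\Big[\frac{\sin\varphi_\lambda(x)}{x-\lambda_j}-\cos\varphi_\lambda(x)\Big]. \tag{8}$$

Since $\sin\varphi_\lambda(\lambda_j)=0$, we have $|\psi_j|\le CL$ and $|\psi_j'|\le CL^2$. Setting $v=\lambda$ gives the squared norm $2^N\prod_{j<l}[1+(\lambda_j-\lambda_l)^{-2}]\det G^\lambda$, with

$$G^\lambda_{jl}=\delta_{jl}\varphi'_\lambda(\lambda_j)-\frac1{1+(\lambda_j-\lambda_l)^2}.$$

We also need the known relations

$$|\tau_\mu(u)-\tau_\lambda(u)|\sqrt{w(\mu)}=\begin{cases}|k|L\,|\langle\lambda|\mathsf A(u)|\mu\rangle|=|k|L\,|\langle\mu|\mathsf A(u)|\lambda\rangle|,&\sigma=0,\\ |\langle\lambda|\mathsf B(u)|\mu\rangle|=|\langle\mu|\mathsf C(u)|\lambda\rangle|,&\sigma=1.\end{cases} \tag{9}$$

The second line is the one-component case of [18, Theorem 3.3].

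The first line follows from the usual twisting argument. Shifting all $\mu_l$ by $\beta$ produces $|\mu+\beta\rangle=e^{i\beta\sum_j(x_j-L/2)}|\mu\rangle$, an eigenvector of $e^{iL\beta}\mathsf A+\mathsf D$. Pair its eigenvalue equation with $\langle\lambda|$ and differentiate at $\beta=0$. This gives
$$iL\langle\lambda|\mathsf A|\mu\rangle=(\tau_\mu-\tau_\lambda)\,\partial_\beta\langle\lambda|\mu+\beta\rangle .$$
The derivative equals $i\langle\lambda|\sum_jx_j|\mu\rangle$. Its modulus is $\sqrt{w(\mu)}/|k|$, because $|\int_0^Lxe^{ikx}dx|=L/|k|$. Exchanging $\lambda$ and $\mu$ gives the other equality.

For the density we now insert $v=\mu+\beta$ in (7). For the field we insert $v=(\mu,u)$ and let $u\to i\infty$ in (9). The result is

$$w(\mu)=\frac{W}{\det G^\lambda\det G^\mu}\times\begin{cases}k^2\big(\partial_\beta\det[\psi_j(\mu_l+\beta)]\big|_{\beta=0}\big)^2,&\sigma=0,\\ \frac12\big(\det[\psi_j(\mu_l);\,1]\big)^2,&\sigma=1.\end{cases} \tag{10}$$

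In the second case the last row consists of ones. The prefactor is

$$W=\frac{\prod_{j,l}[1+(\lambda_j-\mu_l)^2]}{\prod_{j<l}[1+(\lambda_j-\lambda_l)^2]\prod_{j<l}[1+(\mu_j-\mu_l)^2]}.$$

## 3 Exploration algorithms

A *scanning algorithm* generates a list of distinct eigenstates and returns the partial sum over that list. A *sampling algorithm* returns random eigenstates. We require its outputs to be independent, and their distribution to lie within a prescribed distance of $p$. This distance must include all cut-off errors.

For $0<\varepsilon\le\frac12$, set

$$\Lambda=\log(N/\varepsilon)+R^2 .$$

Thermal representative states have $R^2=O(\log N)$, as recalled in Sec. 7. For them $\Lambda=O(\log(N/\varepsilon))$.

We count real arithmetic operations, elementary functions and uniform random numbers at unit cost. A solution of the Bethe equations is charged a polynomial in $N\Lambda$. This is justified because their Jacobian $G^\mu$ has spectrum in $[L/2,L/2+N]$, so gradient iteration converges at a fixed geometric rate.

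**Theorem 1.** *For every reference eigenstate and both operators, the algorithm of Sec. 6 returns an eigenstate whose distribution is within total variation distance $\varepsilon$ of $p$. Its expected running time is at most $e^{C\Lambda^5}$, and it stores at most $e^{C\Lambda}$ numbers.*

*Moreover, for any function $f$ with $|f|\le1$, it estimates $\sum_\mu w(\mu)f(\mu)$ to within $2\varepsilon Z$ with probability at least $1-\varepsilon$. This takes $e^{C\Lambda^5}$ operations and evaluations of $f$.*

Taking $f$ to be a phase gives both correlation functions, at a cost independent of $x$ and $t$. The proof occupies the next three sections.

## 4 Restricting the intermediate states

Interactions make the sites depend on the state. We measure this by

$$s=\sum_l\delta_{\mu_l}-\sum_j\delta_{\lambda_j},\qquad F=\varphi_\mu-\varphi_\lambda .$$

The backflow $F$ can be of order $N$. We show that it is only a power of $\Lambda$ on the states that matter. The starting point is an operator inequality.

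**Lemma 1.** *For $\operatorname{Im}u=\frac12$, on sectors with at most $N$ particles, the operators $\mathsf A\tau^{-1}$, $\mathsf B\tau^{-1}$ and $\mathsf C\tau^{-1}$ have norm at most $32N$.*

*Proof.* First let $y=\operatorname{Im}u\ge\frac12$ be arbitrary. Let $V_y$ be the Volterra operator on $[0,L]$ with kernel $e^{-y(x-z)}1_{x>z}$, so that $\|V_y\|\le1/y$.

Drop the ordering between different pairs $(z_j,x_j)$ in (3). This shows that on $M$ particles the kernel of $e^{iLu/2}\mathsf A-1$ is bounded in modulus by that of $(1+V_y)^{\otimes M}-1$. The same argument applies to $\mathsf C$, and we get

$$\|e^{iLu/2}\mathsf A-1\|\le e^{N/y}-1,\qquad\|e^{iLu/2}\mathsf C\|\le e^{N/y}\sqrt{N/(2y)}. \tag{11}$$

The first kernel is also bounded by that of $(1+V_0)^{\otimes M}-1$, which is quasinilpotent. The Neumann series for $(e^{iLu/2}\mathsf A)^{-1}$ therefore converges uniformly in $u$. Thus $\mathsf S=\mathsf A^{-1}\mathsf C$ is bounded and analytic for $y\ge\frac12$.

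By (5), $\mathsf S\mathsf S^\dagger\le1$ at $y=\frac12$. The maximum principle gives $\|\mathsf S\|\le1$ on the whole half-plane. By (11), $\|\mathsf S\|\le\frac12$ at $y=8N$.

For unit vectors $\phi,\phi'$, the function $1-\operatorname{Re}\langle\phi',\mathsf S(u)\phi\rangle$ is therefore nonnegative and harmonic, and it is at least $\frac12$ at $y=8N$. Harnack's inequality in the half-plane shows that it is at least $1/(16N)$ at $y=\frac32$. Hence $\|\mathsf S\|\le1-1/(16N)$ on that line.

Now take $y=\frac12$. By (4), $\mathsf C(u)=\mathsf S(u+i)\mathsf A(u)$. Combining this with (5),

$$\|\mathsf D\phi\|\le\|\mathsf C\phi\|+e^{-L/4}\|\phi\|\le\Big(1-\frac1{16N}\Big)\|\mathsf A\phi\|+e^{-L/4}\|\phi\| .$$

Thus $\|\tau\phi\|\ge\|\mathsf A\phi\|/(16N)-e^{-L/4}\|\phi\|$. On this line $|e_\mu^-/e_\mu^+|\le e^{-L/2}$, so (6) gives $|\tau_\mu|\ge e^{L/4}(1-e^{-L/2})\ge e^{-L/4}$. By completeness, $\|\tau\phi\|\ge e^{-L/4}\|\phi\|$.

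Adding the two bounds gives $\|\mathsf A\phi\|\le32N\|\tau\phi\|$. Finally, $\|\mathsf B\phi\|$ and $\|\mathsf C\phi\|$ are both at most $\|\mathsf A\phi\|$. ∎

Define

$$\kappa(x)=\frac12\log\frac{x^2+9/4}{x^2+1/4},\qquad U=\kappa*s .$$

By (6), $|\tau_\mu/\tau_\lambda|$ at $x+i/2$ equals $e^{U(x)}$ up to a factor between $1/3$ and $3$. Call $\mu$ *regular* if

$$\max_l|\mu_l|\le Y:=e^{C_1\Lambda}\qquad\text{and}\qquad\sup_{x\in\mathbb R}|U(x)|\le C_2\Lambda .$$

**Lemma 2.** *For suitable constants $C_1,C_2$, the regular states have total probability at least $1-\varepsilon$ under $p$.*

*Proof.* The sum rules give $Z\ge e^{-C\Lambda}$ and $\sum_\mu p(\mu)E_\mu\le e^{C\Lambda}$. By Markov's inequality, the first condition fails with probability at most $\varepsilon/2$ if $C_1\ge1$ is large enough.

Divide (9) by $|\tau_\lambda|$ or by $|\tau_\mu|$. The right-hand side becomes a matrix element of one of the operators in Lemma 1. Bessel's inequality then gives, at $u=x+i/2$,

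$$\sum_\mu w(\mu)\,\big|(\tau_\mu/\tau_\lambda)^{\pm1}-1\big|^2\le(32N)^2\times\begin{cases}k^2L^2,&\sigma=0,\\1,&\sigma=1.\end{cases}$$

Hence $\sum_\mu p(\mu)e^{2|U(x)|}\le e^{C\Lambda}$ for every $x$.

Apply Markov's inequality and a union bound on a grid of spacing $1/N$ in $|x|\le Y+N$. The grid has at most $e^{C\Lambda}$ points, so $|U|\le C\Lambda$ on it except with probability $\varepsilon/2$. Between grid points we use $|U'|\le2N$. Beyond the grid, the first condition and $\kappa(x)\le x^{-2}$ give $|U|\le2$. ∎

We write $\hat s(\xi)=\int e^{-i\xi x}ds(x)$, $\gamma(x)=\pi^{-1/2}e^{-x^2}$ and $R_1=3\sqrt\Lambda$.

**Lemma 3.** *There is $D=C\Lambda^{3/2}$ such that every regular $\mu$ has the following properties:*

1. *At most $D$ of its rapidities lie outside $[-R_1,R_1]$.*
2. *$1+|F'(z)|\le D$ for $|\operatorname{Im}z|\le\frac14$.*
3. *$W\le e^{C\Lambda^5}$.*

*Proof.* We have $\hat\kappa(\xi)=\pi e^{-|\xi|/2}(1-e^{-|\xi|})/|\xi|$. Both $1/\hat\kappa$ and its derivative are bounded by $C(1+|\xi|)e^{|\xi|/2}$. Therefore $\gamma(x)e^{-i\xi x}=(\kappa*h)(x)$ for a function $h$ with

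$$\|h\|_1\le C(\|\hat h\|_2+\|\hat h'\|_2)\le C(1+|\xi|)e^{|\xi|/2}.$$

Now $\int(\kappa*h)\,ds=\int hU\,dx$, and the same holds for all translates of $h$. Integrating over translations in $[-R_1,R_1]$, we find for $\zeta=\gamma*1_{[-R_1,R_1]}$ that

$$\Big|\int\zeta(x)e^{-i\xi x}ds(x)\Big|\le C\Lambda^{3/2}(1+|\xi|)e^{|\xi|/2}.$$

On $[-R,R]$ we have $1-\zeta\le e^{-4\Lambda}\le1/N$. Taking $\xi=0$ and using $\int ds=-\sigma$ gives $\sum_l(1-\zeta(\mu_l))\le C\Lambda^{3/2}$. Since $\zeta\le\frac12$ outside $[-R_1,R_1]$, this proves the first property. It also lets us remove $\zeta$:

$$|\hat s(\xi)|\le C\Lambda^{3/2}(1+|\xi|)e^{|\xi|/2}. \tag{12}$$

The second property follows from $F'(z)=\frac12\int e^{-|\xi|+i\xi z}\hat s(\xi)\,d\xi$.

For the third, the identity $\frac12\log(1+z^2)=\int_0^\infty(1-\cos\xi z)e^{-\xi}d\xi/\xi$ gives

$$\log W=\int_0^\infty\big(|\hat s(\xi)|^2-\sigma^2\big)e^{-\xi}\frac{d\xi}\xi .$$

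For $\xi\le1/(NY)$ we use $|\hat s+\sigma|\le2NY\xi$. For $\xi\ge2\Lambda$ we use $|\hat s|\le2N$. Each of these ranges contributes $O(1)$. In between, (12) gives at most $C\Lambda^3\int(1+\xi)^2d\xi/\xi\le C\Lambda^5$. ∎

## 5 Freezing the backflow

The functions $\psi_j$ in (10) depend only on the reference state. We first show that they are almost normalised on the sites of any regular state. We then replace those sites by one of a small number of fixed lattices.

Define

$$\Phi_j(x)=\frac{\psi_j(x)}{\sqrt{\varphi_\lambda'(x)\varphi_\lambda'(\lambda_j)}},\qquad\Pi^\mu(x,m)=\frac{\sin^2\varphi_\mu(x)}{\varphi_\mu'(x)\,\varphi_\mu'(x^\mu_m)\,(x-x^\mu_m)^2}.$$

Removable singularities are filled in by continuity. For real $x$,

$$\sum_{m\in\mathbb Z}\Pi^\mu(x,m)=1,\qquad\Pi^\mu(x,m)\le\frac C{(1+L|x-x_m^\mu|)^2}. \tag{13}$$

The inequality follows from (1). The identity is a case of de Branges' Parseval formula [19], and has a short direct proof.

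The function $e^{2i\varphi_\mu}=-e_\mu^-/e_\mu^+$ has modulus one only on the real axis. Hence $\cot\varphi_\mu$ is meromorphic, with poles only at the sites and residues $1/\varphi_\mu'(x_m^\mu)$. It is uniformly bounded on large circles with radii in $\frac{2\pi}L\mathbb Z$. The residues of $\cot\varphi_\mu(z)/(z-x)^2$ therefore sum to zero, which is the identity.

**Lemma 4.** *For regular $\mu$ there are $\omega_{mj}\ge0$ such that*

$$\Phi_j(x_m^\mu)^2\le\Pi^\mu(\lambda_j,m)+\omega_{mj},\qquad\sum_m\omega_{mj}\le C\Lambda^3/L. \tag{14}$$

*For every real $x$,*

$$\sum_j\Phi_j(x)^2\le\sum_{m\in J(\lambda)}\Pi^\lambda(x,m)+C\Lambda/L. \tag{15}$$

*Proof.* Let $z=x_m^\mu-\lambda_j$ and $S_j=|\sin\varphi_\mu(\lambda_j)|=|\sin F(\lambda_j)|$. Since $|\sin\varphi_\lambda(x_m^\mu)|=|\sin F(x_m^\mu)|$, Lemma 3 gives

$$|\psi_j(x_m^\mu)|\le\frac{S_j/|z|+D}{1+z^2},\qquad\frac{S_j}{|z|}\le\frac{CL}{1+L|z|},\qquad\frac{\varphi_\mu'}{\varphi_\lambda'}\le1+\frac{2D}L .$$

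After squaring, we may take

$$\omega_{mj}=\frac{CD^2}L\,\Pi^\mu(\lambda_j,m)+\frac C{L^2(1+z^2)^2}\Big(\frac{DL}{1+L|z|}+D^2\Big).$$

Sites are at least $1/(CL)$ apart, so the sum over $m$ is at most $C(D^2+D\log L)/L$. This proves (14).

For (15), square (8) with $z=x-\lambda_j$ and sum over $j$. The same estimate applies with $D$ replaced by $1$. ∎

**Lemma 5.** *Let $\mu$ be regular, and let $\alpha_1\ge\dots\ge\alpha_M$ be the singular values of the $M\times N$ matrix $\Phi^\mu=(\Phi_j(\mu_l))$. Then*

$$p(\mu)\le e^{C\Lambda^5}\prod_{i=1}^{N-1}\alpha_i^2 .$$

*Proof.* Write $\det G^\mu=\det(1-Q)\prod_l\varphi_\mu'(\mu_l)$, where

$$Q_{jl}=\frac{[\varphi_\mu'(\mu_j)\varphi_\mu'(\mu_l)]^{-1/2}}{1+(\mu_j-\mu_l)^2}.$$

The matrix $Q$ is positive semidefinite and has trace at most $2n$. Since $G^\mu-L/2$ is a weighted graph Laplacian, $1-Q\ge1/(1+2n)$. Hence $\det(1-Q)\ge e^{-2n(1+2n)}$. The same holds for $\lambda$.

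Lemma 3 bounds $W$, and it gives $\prod_l\varphi_\lambda'(\mu_l)/\varphi_\mu'(\mu_l)\le e^{CD}$. Up to a factor $e^{C\Lambda^5}$, we may thus replace $\psi_j$ by $\Phi_j$ in (10) and drop the prefactor.

Expand the $\beta$ derivative row by row. For either operator we obtain at most $N$ determinants. Each has $N-1$ rows taken from $\Phi^\mu$, and one row of norm at most $e^{C\Lambda}$. Any $N-1$ rows of $\Phi^\mu$ span a volume of at most $\prod_{i<N}\alpha_i$. Dividing by $Z\ge e^{-C\Lambda}$ finishes the proof. ∎

**Labels.** Let $\eta=e^{-C_3\Lambda}$, with $C_3$ to be fixed below. For real $x$, the function $v\mapsto\arctan(x-R_1v)$ is analytic and bounded by $2$ for $|\operatorname{Im}v|\le1/(2R_1)$.

Its Chebyshev interpolant $\sum_{i=0}^da_i(x)T_i(v)$ on $[-1,1]$ therefore has error at most $16R_1(1+1/(2R_1))^{-d}$ [20, Theorem 8.2]. We choose $d=O(\Lambda^{3/2})$ so that this is at most $\eta/N$. The coefficients $a_i(x)$ are explicit finite sums, continuous in $x$ and bounded by $\pi$.

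Consider a state with all rapidities in $[-Y,Y]$, and at most $D$ of them outside $[-R_1,R_1]$. Its *label* $\ell(\mu)$ consists of the following numbers, each rounded to a multiple of $\eta$:

- the rapidities outside $[-R_1,R_1]$;
- the sums $\sum_{|\mu_l|\le R_1}T_i(\mu_l/R_1)$ for $0\le i\le d$.

Every regular state has a label. We admit as a label any list of rounded numbers in the appropriate ranges, whether or not a state realises it. Labels are then easy to draw uniformly, and their number is

$$\mathcal N\le(D+1)(3Y/\eta)^{D}(3N/\eta)^{d+1}\le e^{C\Lambda^{5/2}}.$$

Inserting the interpolant and the rounded data into (1) defines a continuous function $\tilde\varphi_\ell$. If $\ell=\ell(\mu)$, then $\sup|\tilde\varphi_\ell-\varphi_\mu|\le C\Lambda^{3/2}\eta$.

Let $X=\lceil LY+N\rceil$, which bounds $|J_l|$ for every labelled state. For $|m|\le X$, bisection finds a point $\tilde x_m$ within $\eta$ of a solution of $\tilde\varphi_\ell=\pi m$. These *frozen sites* depend only on $\ell$. By (1), they satisfy $|\tilde x_m-x_m^\mu|\le C\Lambda^{3/2}\eta$ for every $\mu$ with this label.

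Define

$$\tilde\Phi_{mj}=\Phi_j(\tilde x_m),\qquad K_\ell=\tilde\Phi\tilde\Phi^{T}+\theta\,1,\qquad\theta=\frac1{N(2X+1)}. \tag{16}$$

Since $|\Phi_j'|\le CL$, we can fix $C_3$ so that $|\tilde x_m-x_m^\mu|\le1/N$, and so that $\tilde\Phi$ differs from $(\Phi_j(x_m^\mu))_{|m|\le X}$ by at most $\sqrt{\theta/N}$ in Frobenius norm.

Freezing the sites could make a nonzero determinant vanish. The term $\theta$ prevents this. We write $(K_\ell)_J$ for the principal submatrix indexed by $J$.

**Lemma 6.** *Let $\mu$ be regular with label $\ell$. Then*

$$p(\mu)\le e^{C\Lambda^5}\det(K_\ell)_{J(\mu)}. \tag{17}$$

*For every real 1-Lipschitz function $\chi$ with $|\chi|\le1$,*

$$\sum_{|J|=M}\det(K_\ell)_J\,\exp\Big(\sum_{m\in J}\chi(\tilde x_m)-\sum_j\chi(\lambda_j)\Big)\le e^{C\Lambda^3}. \tag{18}$$

*Proof.* Let $\tilde\alpha_i$ be the singular values of the rows of $\tilde\Phi$ indexed by $J(\mu)$. Weyl's inequality gives

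$$\alpha_i^2\le\big(\tilde\alpha_i+\sqrt{\theta/N}\big)^2\le(1+1/N)(\tilde\alpha_i^2+\theta).$$

Hence $\prod_{i<N}\alpha_i^2\le e\,\theta^{-1}\det(K_\ell)_{J(\mu)}$, and Lemma 5 gives (17).

For (18), let $\Xi=\operatorname{diag}(e^{\chi(\tilde x_m)/2})\,[\,\tilde\Phi\;\;\sqrt\theta\,1\,]$. The sum of the principal $M\times M$ minors is the same for $\Xi\Xi^T$ and for $\Xi^T\Xi$. By Hadamard's inequality, it is at most the sum, over all choices of $M$ columns of $\Xi$, of the product of their squared norms.

By (13),

$$\sum_me^{\chi(x_m^\mu)-\chi(\lambda_j)}\Pi^\mu(\lambda_j,m)\le1+C\sum_m\frac{\min(1,|x_m^\mu-\lambda_j|)}{(1+L|x_m^\mu-\lambda_j|)^2}\le1+\frac{C\Lambda}L .$$

With (14) and the choice of $\eta$, this shows that column $j\le N$ has squared norm at most $e^{\chi(\lambda_j)}(1+C\Lambda^3/L)$. Each of the other $2X+1$ columns has squared norm at most $e\theta$.

A choice that uses $i$ of the latter columns omits $i+\sigma$ of the first $N$. The left side of (18) is thus at most

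$$\Big(1+\frac{C\Lambda^3}L\Big)^N\sum_{i\ge0}(eN)^{i+\sigma}\frac{(e\theta(2X+1))^i}{i!}\le e^{C\Lambda^3}.\qquad∎$$

## 6 A sampling algorithm

Let $q_\ell(J)$ be the distribution on $M$-element subsets of $\{-X,\dots,X\}$ that is proportional to $\det(K_\ell)_J$. Lemma 6 with $\chi=0$ provides a number $\Gamma=e^{C\Lambda^5}$ such that

$$w(\mu)\le\Gamma\,q_{\ell(\mu)}(J(\mu))\qquad\text{for all regular }\mu. \tag{19}$$

We can sample $q_\ell$ exactly by descending a binary tree, in which each level decides whether one site is occupied. The total weight below a node is the coefficient of $z^M$ in

$$\det\big(z\,(K_\ell)_{\mathcal V}+1_{\rm undecided}\big).$$

Here $\mathcal V$ is the set of sites not declared vacant, and $1_{\rm undecided}$ projects onto the undecided sites. Polynomial interpolation computes this coefficient in time polynomial in $X$.

One round of the algorithm has three steps.

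- **Choose a backflow:** Draw one of the $\mathcal N$ labels uniformly. Compute its frozen sites and the matrix $K_\ell$.
- **Choose quantum numbers:** Descend the tree, choosing each child in proportion to the weight below it. This gives $J$ with probability $q_\ell(J)$.
- **Restore the interactions:** Solve the Bethe equations for $J$ to obtain $\mu$. Reject unless $\ell(\mu)$ is defined and equals $\ell$. Otherwise compute $w(\mu)$ from (10), and accept with probability $\min\{1,\,w(\mu)/(\Gamma q_\ell(J))\}$.

Rounds are repeated independently until one accepts.

*Proof of Theorem 1.* A state can be accepted only under its own label. A round therefore returns $\mu$ with probability $w'(\mu)/(\Gamma\mathcal N)$, where
$$w'(\mu)=\min\{w(\mu),\,\Gamma q_{\ell(\mu)}(J(\mu))\}$$
for labelled states, and $w'=0$ for the others.

We have $w'\le w$, with equality on regular states by (19). Lemma 2 gives $Z':=\sum_\mu w'(\mu)\ge(1-\varepsilon)Z$. The output distribution $w'/Z'$ and the target $p$ both dominate $w'/Z$. Their total variation distance is therefore at most $\varepsilon$.

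The expected number of rounds is $\Gamma\mathcal N/Z'\le e^{C\Lambda^5}$. Each round needs time and memory at most $e^{C\Lambda}$.

For the estimate, record $\Gamma\mathcal Nf(\mu)$ when a round accepts $\mu$, and zero otherwise. This variable is bounded by $\Gamma\mathcal N$, and its mean is within $\varepsilon Z$ of $\sum wf$. By Hoeffding's inequality, it suffices to average $C(\Gamma\mathcal N/(\varepsilon Z))^2\log(4/\varepsilon)$ rounds. The lower bound on $Z$ from Sec. 2 makes this number at most $e^{C\Lambda^5}$. ∎

## 7 Comparison to the state of the art

### 7.1 Scanning algorithms

We now bound the weight of any short list of states. The bound applies to ABACUS, to the algorithms of [7], and to any other choice of tree or ordering.

Call $\lambda_j$ an *edge* if the next site of $\lambda$ to its right is vacant. Fix $b\ge1$. We say that $\lambda$ has *edge density* $\nu$ if $R^2\le b\log N$ and there is an interval $\mathcal W$ with the following properties:

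- its length is at least $1/b$;
- every point of $[-R,R]$ is within distance $b$ of it;
- each of its subintervals of length $1/\nu$ contains an edge.

Constants may now also depend on $b$, on the temperature, and on the exponent $a$ below.

**Theorem 2.** *Fix $a>0$ and $b\ge1$. Suppose that $\lambda$ has edge density $\nu\ge\exp((\log N)^{2/5})$. For the density operator, suppose also that $|k|\ge1/b$. Then for large $N$, every set $\mathcal S$ of eigenstates satisfies*

$$|\mathcal S|\le\exp\!\big(\nu\,e^{-4(\log N)^{1/3}}\big)\quad\Longrightarrow\quad p(\mathcal S)\le N^{-a}.$$

By (2) and Cauchy-Schwarz, the contribution of such a set to the $f$ sum rule obeys

$$\frac1{Nk^2}\sum_{\mu\in\mathcal S}w(\mu)\,|E_\mu-E_\lambda|\le(1+2bR)\,N^{1-a/2}.$$

For $a>2$ this tends to zero.

**Thermal states.** At temperature $T>0$, the Yang-Yang equations [15] give a root density $\varrho(x)\asymp e^{-x^2/T}$ and a total density $\varrho_t\asymp1$, with $\sup\varrho/\varrho_t<1$. The usual representative state is built by solving $L\int_{-\infty}^{y_j}\varrho=j-\frac12$. One then rounds $L\int_0^{y_j}\varrho_t-\frac{N-1}2$ to the integer $J_j$.

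The Bethe equations give $\lambda_j=y_j+O(1)$. The equation for $y_N$ reads $Le^{-y_N^2/T}\asymp y_N$. Hence $y_N\sim\sqrt{T\log N}$, and $L\varrho(x)\ge e^{y_N/T}$ for $|x|\le y_N-1$ and large $N$.

Because $\sup\varrho/\varrho_t<1$, runs of consecutive occupied sites have bounded length. In a range where $L\varrho\ge\nu$, edges are thus at most $CL/\nu$ sites apart, and so at most $C/\nu$ apart in rapidity. This gives two conclusions.

- The full representative state has $\nu\ge\exp(\sqrt{\log N}/C)$. A scan must list at least $\exp\exp(\sqrt{\log N}/C)$ states.
- If particles with $|y_j|>R_0$ are omitted, where $1\le R_0=o(\sqrt{\log N})$, then $\nu\ge Ne^{-R_0^2/T}/C$. A scan must list $\exp(N^{1-o(1)})$ states. For $R_0\to\infty$ these states still converge to the thermal root density.

Both lower bounds exceed $\exp((\log N)^m)$ for every fixed $m$. On the same states, Theorem 1 reaches inverse polynomial accuracy in time $\exp O(\log^5N)$.

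The proof of Theorem 2 rests on the fact that each edge with nonzero backflow reduces the weight.

**Lemma 7.** *For regular $\mu$,*

$$p(\mu)\le\exp\Big(C\Lambda^5-\frac1C\sum_{\text{edges }\lambda_j}\sin^2F(\lambda_j)\Big).$$

*Proof.* Define

$$\Sigma_1=\sum_j\sum_{m\notin J(\mu)}\Pi^\mu(\lambda_j,m),\qquad\Sigma_2=\sum_l\sum_{m\notin J(\lambda)}\Pi^\lambda(\mu_l,m).$$

Sum the squared entries of $\Phi^\mu$ by columns using (14), and by rows using (15). With (13) this gives

$$\sum_i\alpha_i^2\le N+C\Lambda^3-\max(\Sigma_1,\Sigma_2).$$

For an edge $\lambda_j=x^\lambda_{m'}$, let $x=x_m^\mu$ be the nearest site of $\mu$. Then $|x-\lambda_j|\le\pi/L$ and $|x-x^\lambda_{m'+1}|\le3\pi/L$. There are two cases.

- If $x$ is vacant, $\Sigma_1$ contains the term $\Pi^\mu(\lambda_j,m)\ge\sin^2F(\lambda_j)/C$.
- If $x$ is occupied, $\Sigma_2$ contains the term $\Pi^\lambda(x,m'+1)\ge\sin^2F(x)/C\ge(\sin^2F(\lambda_j)-\pi D/L)/C$.

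Different edges give different terms. The claim follows from Lemma 5 and $\alpha_i^2\le e^{\alpha_i^2-1}$. ∎

*Proof of Theorem 2.* Take $\varepsilon=N^{-a}/3$, so that $\Lambda\asymp\log N$. Call a quantity *negligible* if it vanishes faster than every power of $1/\Lambda$, uniformly in the states considered. Set

$$\delta=e^{-(\log N)^{1/3}},\qquad r=(\log\Lambda)^{2/3},\qquad\mathcal I=[-R-r,R+r].$$

Let $\zeta_0$ equal $1$ on $[-R,R]$, vanish outside $[-R-1,R+1]$, and be linear in between. Put $g=\gamma*s$ and $g_0=\gamma*(\zeta_0s)$. Since $s\ge0$ outside $[-R,R]$, we have $g\ge g_0$.

*Step 1: except with probability $2\varepsilon$, $\mu$ is regular and $\int_{\mathcal I^c}|g_0|$ is negligible.*

Sum (17) and (18) over the labels of regular states, for both $\chi$ and $-\chi$. Since $|\tilde x_m-x_m^\mu|\le1/N$, we obtain

$$\sum_{\mu\text{ regular}}p(\mu)\exp\Big|\int\chi\,ds\Big|\le e^{C\Lambda^5}. \tag{20}$$

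For $x\notin\mathcal I$, write $\zeta_0(x')\gamma(x-x')=B(x)\chi_x(x')$ with $B(x)=Ce^{-(|x|-R-1)^2/2}$. For a suitable $C$, each $\chi_x$ is 1-Lipschitz and bounded by $1$.

The ratio $\int_{\mathcal I^c}|g_0|\big/\int_{\mathcal I^c}B$ is an average of the numbers $|\int\chi_x\,ds|$. By Jensen's inequality, (20) and Markov's inequality, regular states on which this ratio exceeds $C\Lambda^5$ have probability at most $\varepsilon$. Since $\int_{\mathcal I^c}B$ is negligible, Step 1 follows.

*Step 2: every state of Step 1 satisfies $\sup_{\mathcal W}|\sin F|>\delta$.*

Suppose not. By continuity, $|F-\pi m|\le2\delta$ on $\mathcal W$ for a single integer $m$. By Lemma 3, $F$ is analytic with $|F'|\le D$ in the strip $|\operatorname{Im}z|\le\frac14$.

Any point of $[-R-2r,R+2r]$ can be joined to a segment of $\mathcal W$ of length $1/b$ by $O(r)$ overlapping discs of fixed radius in this strip. Apply the two-constants theorem to pass from the segment to the first disc. Then apply the three-circles theorem along the chain, and Cauchy's estimate in the last disc. This gives

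$$|F'|\le CDr\,\delta^{\,e^{-Cr}}\quad\text{on }[-R-2r,R+2r].$$

The right side is negligible, because $e^{Cr}=\Lambda^{o(1)}$.

Let $\mathcal P(x)=2/(\pi(4+x^2))$, whose Fourier transform is $e^{-2|\xi|}$. The transform of $F'$ is $\pi e^{-|\xi|}\hat s$. The identity $1+e^{-2|\xi|}=2e^{-|\xi|}\cosh\xi$ therefore gives

$$g+\mathcal P*g=\frac2\pi\big(\operatorname{Re}\gamma(\cdot+i)\big)*F' .$$

The right side is negligible on $\mathcal I$. Indeed, $F'$ is negligible within distance $r$ of $\mathcal I$, and the remaining Gaussian tail contributes at most $CDe^{-r^2}$.

Write $g^\pm$ for the positive and negative parts of $g$. On $\mathcal I$ we have $g^-\le\mathcal P*g^+$ up to a negligible error. Outside $\mathcal I$ we have $g^-\le|g_0|$. Every translate of $\mathcal P$ has mass at least $1/(C|\mathcal I|)$ outside $\mathcal I$. Using $\int g=-\sigma$, we obtain

$$\sigma+\int g^+=\int g^-\le\Big(1-\frac1{C|\mathcal I|}\Big)\int g^++\text{negligible}.$$

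For $\sigma=1$ this is a contradiction. For $\sigma=0$ it shows that $\|g\|_1$ is negligible.

In the latter case, no $\mu_l$ can lie further than $1$ from $\mathcal I$. Otherwise $g\ge g_0+\gamma(\cdot-\mu_l)$, and the integral of $g$ over $|x-\mu_l|\le1$ would exceed $\frac12$. All rapidities thus lie in $[-\Lambda,\Lambda]$, and

$$|k|=\Big|\int xg(x)\,dx\Big|\le2\Lambda\|g\|_1+CN\Lambda e^{-\Lambda^2}.$$

This is negligible, which contradicts $|k|\ge1/b$.

*Step 3: counting.*

Since $|F'|\le D$, Step 2 gives $|\sin F|\ge\delta/2$ on a subinterval of $\mathcal W$ of length $\delta/(2D)$. For large $N$ this subinterval contains at least $\nu\delta/(4D)$ edges. Applying Lemma 7 to a set of at most $e^{\nu\delta^4}$ states gives

$$p(\mathcal S)\le2\varepsilon+\exp\Big(\nu\delta^4+C\Lambda^5-\frac{\nu\delta^3}{CD}\Big)\le3\varepsilon .$$

The last inequality holds because $\delta D\to0$, while $\nu\delta^3/D$ exceeds every power of $\Lambda$. ∎

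### 7.2 Markov chain sampling

Theorem 2 gives a rigorous form of the growth in the number of relevant states that was observed in [8,9]. It also covers the density operator, for which scanning still works well at $N\approx100$ [6,7]. The theorem concerns partial sums, so it places no restriction on sampling.

For the field, the Markov chain of [9] targets the same distribution $p$ as our algorithm. Its accuracy depends on a mixing time for which we know of no useful bound. Our samples are independent, no equilibration is needed, and the error includes the ultraviolet cut-off.

Our advance over [9] is thus a proved error and cost bound. The constants are large and have not been optimised. We do not claim that the algorithm is faster than Metropolis sampling at the sizes used in practice.

## 8 Conclusions

We have shown that the density and field correlations of the repulsive Lieb-Liniger gas in thermal representative states can be computed in quasi-polynomial time. The result holds at any fixed coupling and temperature, and uniformly in the time argument. We have also shown that no algorithm based on partial sums can do the same.

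Two facts make this possible. The quantum determinant limits how much a local operator can change the transfer matrix eigenvalue, which leaves only a small family of relevant backflows. For each of these, the weights are bounded by a free-fermion distribution that can be sampled exactly.

Whether the running time can be made polynomial remains open. Our algorithm draws the backflow uniformly, and an adaptive choice could save much of its cost. We have also not treated interaction quenches, or spin chains with string solutions.
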